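\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PX}{\mathbb{P}_{\mathbf X}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\RH}{R_{\mathrm{Hel}}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
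\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\bPhi}{{\bm{\Phi}}}
\newcommand{\hp}{\widehat{\bp}}

\begin{document}

\title{Minimax rates of deep ReLU networks for multiclass classification\\ with small class probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the output of a sparse deep ReLU network, trained with the cross-entropy loss, converges to H\"older smooth conditional class probabilities that may be close to zero. For every design distribution, the risk is bounded in terms of an effective dimension of the true probabilities. A local minimax lower bound matches this up to logarithmic factors and a parametric term. Under the small value bound of Bos and Schmidt-Hieber with index $\alpha$, we obtain the optimal dependence on the number of classes for arbitrary designs. If the design density is bounded from below, their rate is improved by a power of the sample size for all $0<\alpha<1$, and the new exponent is minimax optimal over these designs.
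\end{abstract}

\section{Introduction}

A neural network with softmax output assigns a probability to each class. The quality of these probabilities is naturally measured by the excess cross-entropy, which is an expected Kullback-Leibler divergence. This loss is sensitive to small probabilities: an error $\varepsilon$ costs about $\varepsilon^2$ where the true probability is of order one, and about $\varepsilon$ where it vanishes. The convergence rate therefore depends both on the smoothness of the conditional class probabilities and on how often they are small.

The two extreme cases are well understood. Let $n$ be the sample size, $d$ the input dimension and $\beta$ the smoothness. For probabilities bounded away from zero, deep networks attain the classical rate $n^{-2\beta/(2\beta+d)}$ up to logarithmic factors \cite{OK}. Without any such restriction the rate is $n^{-\beta/(\beta+d)}$. Upper and lower bounds for this case, also under composition assumptions, are given in \cite{ZSZ} for the binary logistic risk and in \cite{YT} for the multiclass Hellinger risk. General bounds in terms of empirical Hellinger entropy can be found in \cite{BFR}. The range in between was studied by Bos and Schmidt-Hieber \cite{BSH}. They assume that each of the $K$ class probabilities is below $t$ with probability at most $Ct^\alpha$, where $0\le\alpha\le1$. For networks of depth $L$ and the Kullback-Leibler risk truncated at level $B$, their main theorem gives the bound $B\phi_nL\log^2(n)$, with
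\begin{equation}\label{eq.old}
\phi_n=K^{\frac{(1+\alpha)\beta+(3+\alpha)d}{(1+\alpha)\beta+d}}\,n^{-r_0},\qquad r_0:=\frac{(1+\alpha)\beta}{(1+\alpha)\beta+d},
\end{equation}
and a constant that depends on $C$. This small value bound has recently been carried over to Poisson intensities \cite{YT2}. To our knowledge, \eqref{eq.old} is the best available rate for the classification problem with $0<\alpha<1$.

The proof of \eqref{eq.old} approximates the class probabilities with the same accuracy everywhere. For density estimation with $\beta\le2$, Patschkowski and Rohde \cite{PR} showed that the resolution should be finer where the target is small. We show that cross-entropy minimization over networks benefits from this effect for every smoothness and every design. The risk is governed by an effective dimension, defined by counting dyadic cubes, and the same count gives a lower bound for all estimators. If the design density is bounded from below, evaluating the count replaces $r_0$ by
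\begin{equation}\label{eq.new}
r_1:=\min\Big\{\frac{2\beta}{2\beta+d},\ \frac{(1+\alpha)\beta}{(1+\alpha)\beta+d-(1\wedge\alpha\beta)}\Big\}.
\end{equation}
We have $r_1>r_0$ for all $\beta$, all $d$ and all $0<\alpha<1$, and $r_1$ is optimal over these designs. For arbitrary designs, which is the setting of \cite{BSH}, we prove that $r_0$ cannot be improved. There we reduce the power of $K$ in \eqref{eq.old}, which can be close to four, to one, and determine the dependence on $C$. The model is described in Section \ref{sec.model} and the results are stated in Section \ref{sec.results}.

\textit{Notation:} Vectors are written in bold, and univariate functions and ratios act on them coordinatewise. The standard basis vectors are $\be_1,\be_2,\dots$, the set of probability vectors in $\mathbb R^K$ is $\mathcal S^K$, and $\Leb$ is Lebesgue measure on $[0,1]^d$. Throughout, $n\ge3$ and $\nu$ is the largest integer strictly below $\beta$. For $h\in\mH:=\{1,1/2,1/4,\dots\}$, let $\mI_h$ be the partition of $[0,1]^d$ into dyadic cubes of side $h$. These are half-open, except on the upper faces of $[0,1]^d$. Unless stated otherwise, the constants $c,c_1,c_2,\dots$ and those hidden in $\lesssim,\gtrsim,\asymp$ depend only on $\beta,d,Q$ and, where they occur, on the parameters $\alpha,\kappa,\delta$ introduced below. In particular, they do not depend on $n$, $K$, $B$ or the constant in the small value bound.

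\section{The multiclass classification model}\label{sec.model}

We work in the model of \cite{BSH}. The data are $n$ independent copies $(\bX_i,\bY_i)$ of a pair $(\bX,\bY)$ with values in $[0,1]^d\times\{\be_1,\dots,\be_K\}$, where $K\geq2$. The law $\PX$ of $\bX$ is called the design. The target is $\bp_0=(p^0_1,\dots,p^0_K)^\top$, with $p_k^0(\bx)=\mathbb P(\bY=\be_k\,|\,\bX=\bx)$. The cross-entropy of a function $\bp:[0,1]^d\to\mathcal S^K$ is
\[
\ell(\bp):=-\frac1n\sum_{i=1}^n\bY_i^\top\log\bp(\bX_i).
\]
For an estimator $\hp$ with values in a class $\mF$, the optimization error is
\[
\Delta_n(\bp_0,\hp):=\E\Big[\ell(\hp)-\inf_{\bp\in\mF}\ell(\bp)\Big].
\]
A minimizer of $\ell$ can have infinite Kullback-Leibler risk \cite[Lemma 2.1]{BSH}. Following that paper, we use the truncated risk
\[
R_B(\bp_0,\hp):=\E\Big[\bp_0(\bX)^\top\Big(B\wedge\log\frac{\bp_0(\bX)}{\hp(\bX)}\Big)\Big],\qquad B\ge2,
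\]
where $\bX$ is independent of the data. The untruncated risk is $R_\infty$. Lower bounds will be proved for the Hellinger risk $\RH(\bp_0,\hp):=\E\|\sqrt{\bp_0(\bX)}-\sqrt{\hp(\bX)}\|_2^2$. Since $B\wedge(-\log u)\ge2-2\sqrt u$,
\begin{equation}\label{eq.order}
\RH\le R_B\le B\wedge R_\infty .
\end{equation}
The truncation can be removed by a small modification of the estimator. If $\check p_k:=(1-1/n)\widehat p_k+1/(nK)$ and $B=2\vee\log(nK)$, then $\log(p_k^0/\check p_k)\le (B\wedge\log(p_k^0/\widehat p_k))+2/n$, and hence $R_\infty(\bp_0,\check\bp)\le R_B(\bp_0,\hp)+2/n$.

The H\"older norm of a function on $[0,1]^d$ is
\[
\|f\|_{C^\beta}:=\sum_{|\bmu|\le\nu}\|\partial^\bmu f\|_\infty+\sum_{|\bmu|=\nu}\,\sup_{\bx\ne\by}\frac{|\partial^\bmu f(\bx)-\partial^\bmu f(\by)|}{\|\bx-\by\|_\infty^{\beta-\nu}},
\]
and $\mG(\beta,Q)$ is the class of all $\bp:[0,1]^d\to\mathcal S^K$ with $\max_k\|p_k\|_{C^\beta}\le Q$.

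\subsection{Deep ReLU networks}

Let $\sigma(x)=x\vee0$ and $\sigma_\bv\by=\sigma(\by-\bv)$, and let $\bPhi(\by)=e^{\by}/\sum_ke^{y_k}$ be the softmax function. Given a depth $L$ and widths $\bfm=(d,m_1,\dots,m_L,K)$, the class $\mF_\bPhi(L,\bfm,s)$ consists of the functions
\begin{equation}\label{eq.net}
\bx\mapsto\bPhi\big(W_L\sigma_{\bv_L}W_{L-1}\cdots W_1\sigma_{\bv_1}W_0\bx\big),\qquad \bv_j\in\mathbb R^{m_j},
\end{equation}
for which all entries of the matrices $W_j$ and the shifts $\bv_j$ lie in $[-1,1]$, and at most $s$ of these entries are nonzero.

\section{Main Results}\label{sec.results}

On a cube of side $h$, a polynomial approximates a class probability $f$ up to an error of order $h^\beta$. This contributes about $h^{2\beta}/(f+h^\beta)$ to the loss. Estimating one more polynomial costs about $1/n$. The next definition counts the cubes on which the first cost exceeds the second.

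\begin{definition}[Effective dimension]\label{def.dim}
A cube $I\in\mI_h$ is \emph{active} for $f:[0,1]^d\to[0,1]$ if
\begin{equation}\label{eq.active}
\int_I\frac{h^{2\beta}}{f+h^\beta}\,d\PX>\frac1n .
\end{equation}
Let $N_h(f)$ be the number of active cubes in $\mI_h$, and $N(f):=\sum_{h\in\mH}N_h(f)$. For $\bp:[0,1]^d\to\mathcal S^K$, set
\[
D_{n,h}(\bp):=\sum_{k=1}^KN_h(p_k),\qquad D_n(\bp):=\sum_{k=1}^KN(p_k).
\]
\end{definition}

An active cube satisfies $h^\beta>1/n$, so only $O(\log n)$ scales contribute. Refining a partition until a local error falls below a threshold is a standard device of nonlinear approximation; see \cite{BCDDT} for regression and \cite{LCL} for ReLU networks. In \eqref{eq.active} the local error is determined by the size of $f$ and by the design.

\begin{theorem}[Main Risk Bound]\label{thm.main}
There are constants $A,A'$, depending only on $\beta,d,Q$, with the following property. Let the design be arbitrary, $\bp_0\in\mG(\beta,Q)$ and $D\ge D_n(\bp_0)+K\log^2(n)$. Let $\hp$ be an estimator with values in $\mF_\bPhi(L,\bfm,s)$, where
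\[
\text{(i) } L\ge A\log(n),\qquad \text{(ii) } \min_{1\le i\le L}m_i\ge AD,\qquad \text{(iii) } s\ge A(D+L).
\]
Then, for every $B\ge2$,
\[
R_B(\bp_0,\hp)\le2\Delta_n(\bp_0,\hp)+A'B\,\frac{sL\log(n)}{n}.
\]
\end{theorem}

For $L\asymp\log(n)$ and $s\asymp D$, a minimizer of the cross-entropy thus has risk $\lesssim BD\log^2(n)/n$. Corollary \ref{cor.adapt} shows that $s$ can be selected from the data.

To obtain explicit rates we use the small value bound of \cite[Definition 3.1]{BSH}, with its constant written as $C=\tau^{-\alpha}$. For $0\le\alpha\le1$ and $0<\tau\le1$, let $\mG_\alpha(\beta,Q,\tau)$ be the class of all $\bp\in\mG(\beta,Q)$ such that every component $f=p_k$ satisfies
\begin{equation}\label{eq.svb}
\PX(f\le t)\le(t/\tau)^\alpha\qquad\text{for all }t>0.
\end{equation}
For $\alpha=0$ this is no restriction. Define
\[
\bar n:=n\tau^{1+d/\beta},\qquad\psi_n(r):=K\tau\,\bar n^{-r},
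\]
and recall $r_0$ and $r_1$ from \eqref{eq.old} and \eqref{eq.new}.

\begin{theorem}[Convergence rates]\label{thm.rates}
Let $\bp_0\in\mG_\alpha(\beta,Q,\tau)$ and consider one of the following settings.
\begin{itemize}
\item[(a)] The design is arbitrary. Set $r=r_0$, and $\xi_n=\log(n)$ if $\alpha=1$.
\item[(b)] $\PX\ge\kappa\Leb$ for some $\kappa>0$. Set $r=r_1$, and $\xi_n=\log(n)$ if $\alpha\in\{1/\beta,\,d/(2\beta+d)\}$.
\end{itemize}
For all other $\alpha$ set $\xi_n=1$. Then $D_n(\bp_0)+K\log^2(n)\le D:=c\,\xi_n\,n\psi_n(r)$ for a constant $c$. If (i)--(iii) hold with this $D$ and $s\lesssim D$, then
\[
R_B(\bp_0,\hp)\lesssim\Delta_n(\bp_0,\hp)+B\,\xi_n\,\psi_n(r)\,L\log(n).
\]
\end{theorem}

Part (a) makes the same assumptions on the distribution as \cite[Theorem 3.3]{BSH}. In the notation of that paper,
\[
\psi_n(r_0)=K\,C^{\frac{d}{(1+\alpha)\beta+d}}\,n^{-r_0},
\]
which should be compared with \eqref{eq.old}. For $\alpha<1$ the risk bound also has one factor $\log(n)$ fewer. It matters that the dependence on $C$ is explicit, because for $\alpha>0$ this constant must grow with $K$. Indeed, \eqref{eq.svb} gives $\E p_k(\bX)\ge\tau\alpha/(1+\alpha)$, so that $K\tau\le1+1/\alpha$. In the balanced case $\tau\asymp1/K$, the rate is $\psi_n(r)\asymp(K^{1+d/\beta}/n)^{r}$.

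Part (b) has three regimes. With $\alpha_*:=\max\{d/(2\beta+d),\,1-2/d\}<1$,
\[
r_1=\begin{cases}
\dfrac{(1+\alpha)\beta}{\beta+d},&\alpha<\alpha_*\text{ and }\alpha\beta\le1,\\[2ex]
\dfrac{(1+\alpha)\beta}{(1+\alpha)\beta+d-1},&\alpha<\alpha_*\text{ and }\alpha\beta>1,\\[2ex]
\dfrac{2\beta}{2\beta+d},&\alpha\ge\alpha_*.
\end{cases}
\]
The classical rate is reached at $\alpha_*$, whereas \eqref{eq.old} reaches it only at $\alpha=1$. For instance, if $d=\beta=2$ and $\alpha=1/3$, the rate improves from $n^{-4/7}$ to $n^{-2/3}$. The first and the last exponent are the ones suggested by integrating the pointwise rates of \cite{PR}. The middle one has a different cause, namely class probabilities that vanish along a hypersurface.

\subsection{Minimax optimality}

By \eqref{eq.order}, the following lower bounds apply to all risks considered here. They hold even if the design is known. For $\bp\in\mG(\beta,Q)$ and $0<\delta\le1$, consider the neighbourhood
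\[
\mU_\delta(\bp):=\Big\{\bq\in\mG(\beta,Q+\delta):\ \|\bq-\bp\|_\infty\le\delta,\ \ q_k\ge\frac{p_k}2\vee\Big(p_k\wedge\frac1{2K}\Big)\text{ for all }k\Big\}.
\]

\begin{theorem}[Local lower bound]\label{thm.local}
For every design, every $\bp\in\mG(\beta,Q)$ and every $h\in\mH$ with $Kh^\beta\le1$,
\[
\inf_{\hp}\sup_{\bq\in\mU_\delta(\bp)}\RH(\bq,\hp)\gtrsim\frac{D_{n,h}(\bp)}n .
\]
In particular, the left hand side is $\gtrsim(D_n(\bp)-2K^{1+d/\beta})/(n\log n)$. Moreover, $D_n(\bq)\lesssim D_n(\bp)+K$ for all $\bq\in\mU_\delta(\bp)$.
\end{theorem}

By the last assertion, Theorem \ref{thm.main} applies with the same order of $D$ on the whole neighbourhood. The effective dimension therefore describes the local difficulty of the problem. For a fixed design, write
\[
\mR_n(Q):=\inf_{\hp}\sup_{\bp_0\in\mG_\alpha(\beta,Q,\tau)}\RH(\bp_0,\hp).
\]

\begin{corollary}\label{cor.design}
Fix any design, and let $\tau\le1/(2K)$, $Q\geq1$ and $0<\delta\le1$. For a suitable architecture, a minimizer $\hp$ of the cross-entropy over $\mF_\bPhi(L,\bfm,s)$ satisfies
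\[
\sup_{\bp_0\in\mG_\alpha(\beta,Q,\tau)}R_B(\bp_0,\hp)\lesssim B\log^3(n)\,\mR_n(Q+\delta)+\frac{BK^{1+d/\beta}\log^4(n)}{n}.
\]
\end{corollary}

The next result shows that the explicit rates of Theorem \ref{thm.rates} are sharp.

\begin{theorem}[Lower bounds under the small value bound]\label{thm.lower}
Let $Q>1$ and $0\le\alpha\le1$. There is a constant $c_0>0$ such that the following holds whenever $K\tau\le c_0$ and $\bar n\ge1/c_0$.
\begin{itemize}
\item[(a)] There is a design, depending on $\bar n$ and with density at most $4$, for which $\mR_n(Q)\gtrsim\psi_n(r_0)$.
\item[(b)] If $\alpha\beta\le1$ or $\alpha\ge\alpha_*$, then $\mR_n(Q)\gtrsim\psi_n(r_1)$ for the uniform design.
\item[(c)] Let $1/\beta<\alpha<\alpha_*$ and $0<\kappa<1$, and keep $K,\tau$ fixed. There is a fixed design $\PX\ge\kappa\Leb$ for which $\liminf_{n}n^{r_1}\mR_n(Q)>0$. If $1/\alpha$ is an integer, the uniform design has this property.
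\end{itemize}
\end{theorem}

The factor $BL\log(n)$ in our upper bounds can be removed if one leaves the class of network estimators.

\begin{proposition}\label{prop.mix}
There is an estimator $\overline\bp$, constructed from $\beta,d,Q,K$ and the data, such that $R_\infty(\bp_0,\overline\bp)\lesssim(D_n(\bp_0)+K)/n$ for every design and every $\bp_0\in\mG(\beta,Q)$.
\end{proposition}

Thus, under the conditions of Theorem \ref{thm.lower} and whenever $\xi_n=1$, the minimax Hellinger and untruncated Kullback-Leibler risks are determined up to constants. They are of order $\psi_n(r_0)$ over all designs, and of order $\psi_n(r_1)$ over the designs with $\PX\ge\kappa\Leb$, where $0<\kappa<1$. Two questions remain open in the range $1/\beta<\alpha<\alpha_*$. There we have proved sharpness of $\psi_n(r_1)$ only for fixed $K$ and $\tau$. We also have no closed formula for the exponent under the uniform design when $1/\alpha$ is not an integer, although Corollary \ref{cor.design} covers this case.

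\subsection{Oracle Inequality}

The stochastic error is controlled by the following variant of \cite[Theorem 3.5]{BSH}. It has a short proof by the exponential moment method of \cite{BC,Zhang}, which also handles penalties. For a class $\mF$ of strictly positive conditional class probabilities, let $\mathcal N(\epsilon,\log\mF)$ be the smallest size of a subset of $\mF$ that contains, for each $\bp\in\mF$, an element $\bq$ with $\|\log\bp-\log\bq\|_\infty\le\epsilon$.

\begin{theorem}[Oracle Inequality]\label{thm.oracle}
For every estimator $\hp$ with values in $\mF$, every $B\ge2$ and every $\epsilon>0$,
\[
R_B(\bp_0,\hp)\le2\inf_{\bp\in\mF}R_\infty(\bp_0,\bp)+2\Delta_n(\bp_0,\hp)+\frac{4B\log\mathcal N(\epsilon,\log\mF)}n+3\epsilon .
\]
\end{theorem}

For networks we use the known covering bound \cite[Lemma 3.8]{BSH}, which is based on \cite[Lemma 5]{SH}:
\[
\mathcal N\big(\epsilon,\log\mF_\bPhi(L,\bfm,s)\big)\le\big(4\epsilon^{-1}K(L+1)V^2\big)^{s+1},\qquad V=(d+1)(K+1)\prod_{i=1}^L(m_i+1).
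\]
Units without outgoing weights can be deleted, so $m_i$ may be replaced by $m_i\wedge s$. Hence there is a constant $A_0=A_0(d)$ such that
\begin{equation}\label{eq.entropy}
\log\Big(n\,\mathcal N\big(1/n,\log\mF_\bPhi(L,\bfm,s)\big)\Big)\le A_0\,sL\log(n)\qquad\text{for }1\le s\le n,\ K\le n.
\end{equation}

\begin{corollary}[Adaptation]\label{cor.adapt}
Let $B\geq 2$, $L\ge A\log(n)$ and $m_1=\dots=m_L=n$. Let $s(\bp)$ be the smallest $s\ge1$ with $\bp\in\mF_\bPhi(L,\bfm,s)$, and let $\hp$ minimize
\[
\ell(\bp)+2A_0B\,s(\bp)L\log(n)/n
\]
over $\mF_\bPhi(L,\bfm,n)$. Then, for every design and every $\bp_0\in\mG(\beta,Q)$,
\[
R_B(\bp_0,\hp)\lesssim B\,\frac{\big(D_n(\bp_0)+K\log^2(n)+L\big)L\log(n)}n .
\]
\end{corollary}

This estimator does not use $\alpha$, $\tau$ or the design. It depends on $\beta$ and $Q$ only through the lower bound on the depth.

\section{Proofs}

\subsection{Approximation related results}

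We approximate each class probability from above by a minimum of polynomials. This is a higher order version of the familiar representation of a Lipschitz function as an infimum of cones. It lets the resolution vary in space and gives a bound at every point, which is needed for arbitrary designs.

Let $f:[0,1]^d\to[0,1]$ with $\|f\|_{C^\beta}\le Q$, and let $I\in\mI_h$ have lower corner $\bz_I$. For $|\bmu|\le\nu$, let $t_{I,\bmu}$ be $\partial^\bmu f(\bz_I)$ rounded down to an integer multiple of $h^{\beta-|\bmu|}$. The rounding is needed only for Proposition \ref{prop.mix}. Put $T_I(\bx):=\sum_{|\bmu|\le\nu}t_{I,\bmu}(\bx-\bz_I)^\bmu/\bmu!$ and $\by:=(\bx-\bz_I)/h$. By Taylor's theorem,
\begin{equation}\label{eq.taylor}
|\partial^\bmu f(\bx)-\partial^\bmu T_I(\bx)|\lesssim h^{\beta-|\bmu|}\big(1+\|\by\|_\infty^\beta\big),\qquad\bx\in[0,1]^d,\ |\bmu|\le\nu.
\end{equation}
The integer $M:=2(\nu+1)$ is even and exceeds $\beta$. Hence $|f-T_I|\le c_1h^\beta(1+\sum_iy_i^M)$ on $[0,1]^d$ for some $c_1\ge1$. The polynomial $U_I:=T_I+2c_1h^\beta(1+\sum_iy_i^M)$ therefore satisfies
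\begin{equation}\label{eq.major}
U_I\ge f+h^\beta\ \text{ on }[0,1]^d,\qquad U_I\le f+3c_1(d+1)h^\beta\ \text{ on }I.
\end{equation}

Starting from $[0,1]^d$, split each active cube into its $2^d$ children, and stop at inactive cubes. This produces a finite tree with at most $1+2^dN(f)$ nodes. Its leaves form a partition $\mP(f)$ of $[0,1]^d$ into inactive cubes. Every leaf is the root or has an active parent, so its side satisfies
\begin{equation}\label{eq.side}
h^\beta\ge2^{-\beta}/n .
\end{equation}
For $f=p_k^0$ we write $U_{k,I}$ for $U_I$ and define $g_k:=\min_{I\in\mP(p_k^0)}U_{k,I}$.

\begin{lemma}\label{lem.approx}
Let $\bp_0\in\mG(\beta,Q)$, and suppose that $g_k\le\widetilde g_k\le g_k+3/n$ for all $k$. Then $\widetilde g_k\lesssim1$, and the functions $\widetilde q_k:=\widetilde g_k/\sum_j\widetilde g_j$ satisfy $R_\infty(\bp_0,\widetilde\bq)\lesssim(D_n(\bp_0)+K)/n$.
\end{lemma}

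\begin{proof}
Using $\log u\le u-1$ twice and $\sum_kp_k^0=1$, we have pointwise
\[
\sum_kp_k^0\log\frac{p_k^0}{\widetilde q_k}=\sum_kp_k^0\log\frac{p_k^0}{\widetilde g_k}+\log\sum_k\widetilde g_k\le\sum_k\Big(\frac{(p_k^0)^2}{\widetilde g_k}-2p_k^0+\widetilde g_k\Big)=\sum_k\frac{(\widetilde g_k-p_k^0)^2}{\widetilde g_k}.
\]
On a cube $I\in\mP(p_k^0)$ of side $h$, \eqref{eq.major} and \eqref{eq.side} give $p_k^0+h^\beta\le\widetilde g_k\le p_k^0+ch^\beta$. There the $k$-th summand is at most $c^2h^{2\beta}/(p_k^0+h^\beta)$. Since $I$ is inactive, its integral over $I$ is at most $c^2/n$. The number of pairs $(k,I)$ is at most $K+2^dD_n(\bp_0)$.
\end{proof}

The normalization thus costs nothing in Kullback-Leibler loss. In \cite{BSH} it is bounded in the supremum norm, which produces the additional powers of $K$ in \eqref{eq.old}.

\begin{theorem}\label{thm.approx}
If $A$ is large enough, then under the conditions of Theorem \ref{thm.main} there is a network $\bq\in\mF_\bPhi(L,\bfm,s)$ with $R_\infty(\bp_0,\bq)\lesssim(D_n(\bp_0)+K)/n$.
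\end{theorem}

\begin{proof}
We first allow parameters of any size, and keep track of the magnitude defined in Appendix \ref{app.basic}. The network has four consecutive parts. All values passed from one part to the next are nonnegative, so they are unchanged by $\sigma$.

\emph{Monomials.} By \eqref{eq.side}, the coefficients of $U_{k,I}$, $I\in\mP(p_k^0)$, in the basis $(\bx^\bmu)_{|\bmu|\le M}$ are $\lesssim n^{M/\beta}$. By Lemma \ref{lem.mult}, all these monomials can be computed to accuracy $cn^{-1-M/\beta}$, for any fixed $c>0$, with bounded width, with depth and sparsity $\lesssim\log(n)$, and with parameters in $[-1,1]$. As in \cite{PV}, the monomials are computed once and shared by all polynomials.

\emph{Polynomials.} Replace the monomials in $U_{k,I}$ by their approximations and add $2/n$. For small $c$, the result $\widetilde U_{k,I}$ lies between $U_{k,I}+1/n$ and $U_{k,I}+3/n$. This takes one layer, with one unit and a bounded number of parameters for each pair $(k,I)$. The parameters are $\lesssim n^{M/\beta}$.

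\emph{Minima.} For $a,b\ge0$ we have $a\wedge b=\sigma(a)-\sigma(a-b)$. A binary tree of such operations computes $\widetilde g_k:=\min_I\widetilde U_{k,I}$ with $\lesssim\#\mP(p_k^0)$ parameters in $[-1,1]$. Its depth is $\lesssim\log(n)$, because $\#\mP(p_k^0)\le2^dn^{d/\beta}$. Equalizing the depths by identity layers costs $\lesssim\log(n)$ parameters for each $k$.

\emph{Logarithms.} We have $g_k+1/n\le\widetilde g_k\le g_k+3/n$, and so $1\le n\widetilde g_k\le\Lambda$ for some $\Lambda\asymp n$. Apply to each $n\widetilde g_k$ the network $G$ of Lemma \ref{lem.log}, with $J=\lceil\log_2(n\log\Lambda)\rceil$. Then $|G(n\widetilde g_k)-\log(n\widetilde g_k)|\le1/n$.

Altogether, the depth and the logarithm of the magnitude are $\lesssim\log(n)$, and the width and sparsity are $\lesssim D_n(\bp_0)+K\log^2(n)$. The outputs are nonnegative. By Lemma \ref{lem.scale}, the same bounds can be achieved with parameters in $[-1,1]$. Inserting identity layers at the input increases the depth to $L$ and adds at most $dL$ parameters. After applying $\bPhi$, we obtain $\bq\in\mF_\bPhi(L,\bfm,s)$ with $\|\log\bq-\log\widetilde\bq\|_\infty\le2/n$. Lemma \ref{lem.approx} finishes the proof.
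\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $A,A'\ge1$. If $s>n$, the claim follows from $R_B\le B$. Otherwise $K\le s\le n$. Apply Theorem \ref{thm.oracle} with $\epsilon=1/n$, together with \eqref{eq.entropy}, Theorem \ref{thm.approx} and $D_n(\bp_0)+K\le s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.mix}]
We combine predictive coding of Taylor coefficients, in the spirit of \cite{KT}, with the averaged Bayes predictor of \cite{YB}. Consider any $f$ with $\|f\|_{C^\beta}\le Q$ and any finite dyadic tree, and label each node $I$ by $(t_{I,\bmu})_{|\bmu|\le\nu}$. The root label has a bounded number of possible values. If $I\in\mI_h$ has parent $I'$, then \eqref{eq.taylor} gives $|t_{I,\bmu}-\partial^\bmu T_{I'}(\bz_I)|\lesssim h^{\beta-|\bmu|}$. Given the label of $I'$, the label of $I$ thus has a bounded number of possible values. List the nodes in depth-first order, and use one more bit per node to mark the leaves. This is a prefix code with a bounded number of bits per node.

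The $K$ labelled trees determine $(g_k/\sum_jg_j)_k$. Let $\mathcal Q$ be the countable set of functions that arise in this way from some $\bp\in\mG(\beta,Q)$ and some finite trees. By Kraft's inequality and Lemma \ref{lem.approx}, there is a probability mass function $w>0$ on $\mathcal Q$ such that, for every design and every $\bp_0\in\mG(\beta,Q)$, some $\bq^*\in\mathcal Q$ satisfies
\[
nR_\infty(\bp_0,\bq^*)+\log\big(1/w(\bq^*)\big)\lesssim D_n(\bp_0)+K.
\]
Let $\mathcal L_i(\bq):=\prod_{j\le i}\bY_j^\top\bq(\bX_j)$ and
\[
\overline\bp:=\frac1{n+1}\sum_{i=0}^n\frac{\sum_\bq w(\bq)\mathcal L_i(\bq)\,\bq}{\sum_\bq w(\bq)\mathcal L_i(\bq)}.
\]
By convexity, the risk of $\overline\bp$ is at most the average risk of the summands. Introduce an additional independent observation, and evaluate the risk of the $i$-th summand at $(\bX_{i+1},\bY_{i+1})$. The sum telescopes, and we get
\[
(n+1)R_\infty(\bp_0,\overline\bp)\le\E\log\frac{\mathcal L_{n+1}(\bp_0)}{\sum_\bq w(\bq)\mathcal L_{n+1}(\bq)}\le(n+1)R_\infty(\bp_0,\bq^*)+\log\frac1{w(\bq^*)}.\qedhere
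\]
\end{proof}

\subsection{Small value bound related results}

If the design density is bounded from below, \eqref{eq.svb} limits the number of cubes on which $f$ is small everywhere. It does not directly limit the number of cubes in which $f$ is small only on a thin set. These are handled by the next lemma. It is related to Yomdin's theorem that the zero set of a function close to a polynomial is no larger than a hypersurface \cite{Yomdin}.

\begin{lemma}\label{lem.steep}
There are constants $\theta\in(0,1/2)$ and $c_*\ge1$ with the following property. Let $f:[0,1]^d\to[0,1]$ satisfy $\|f\|_{C^\beta}\le Q$, and call a cube $I$ \emph{steep} if $\inf_If<\theta\sup_If$. Then, for every $h\in\mH$,
\[
\#\{I\in\mI_h:I\text{ is steep}\}\lesssim h^{1-d}\sum_{H\in\mH,\,H\ge h}\frac{\Leb(f\le c_*H^\beta)}H .
\]
\end{lemma}

\begin{proof}
Let $W=\bx+[-h,h]^d\subset[0,1]^d$. On $W$, the function $f$ differs from a polynomial of degree at most $\nu$ by $O(h^\beta)$. By rescaling and equivalence of norms on the space of these polynomials, there is a constant $c_2\ge1\vee Q$ such that
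\begin{align}
|f(\by)-f(\by')|&\le c_2\Big(\frac{\|\by-\by'\|_\infty}h\max_Wf+h^\beta\Big),\label{eq.lip}\\
\max_{|t|\le h}f(\by+t\be_i)&\le c_2\Big(\max_{0\le t\le h}f(\by\pm t\be_i)+h^\beta\Big).\label{eq.half}
\end{align}
Here \eqref{eq.lip} holds for all $\by,\by'\in W$, and \eqref{eq.half} holds for both signs and all $\by\in W$ with $y_i=x_i$. Put
\[
\vartheta:=1/(12c_2),\qquad\theta:=\vartheta^d,\qquad c_*:=2c_2/\theta .
\]

\emph{Step 1: reduction.} Let $I^*$ be the closed cube of side $3h$ with the same center as $I$. At most $2dh^{1-d}$ cubes have $I^*\not\subset[0,1]^d$. They are accounted for by the term $H=1$, which equals one. At most $h^{-d}\Leb(f\le c_*h^\beta)$ cubes have $\sup_If\le c_*h^\beta$. They are accounted for by the term $H=h$. It remains to count the steep cubes with $I^*\subset[0,1]^d$ and $\sup_If>c_*h^\beta$. If $\beta\le1$ there are none, since the oscillation of $f$ on $I$ is then at most $Qh^\beta$. So let $\nu\ge1$.

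\emph{Step 2: each remaining cube creates dips on many lines.} Call a closed segment a \emph{dip} if the values of $f$ at both endpoints are strictly larger than twice the minimum of $f$ on the segment. Let $I$ be one of the remaining cubes. Choose $\bx\in I$ with $f(\bx)<\theta\sup_If$, and let $W=\bx+[-h,h]^d$, so that $I\subset W\subset I^*$. For $0\le i\le d$, let $S_i$ be the maximum of $f$ over the points of $W$ that agree with $\bx$ in the coordinates $i+1,\dots,d$. Since $S_0<\vartheta^dS_d$, there is a largest $i\ge1$ with $S_{i-1}\le\vartheta S_i$. For this index,
\begin{equation}\label{eq.Si}
\vartheta S_i\ge\theta S_d\ge2c_2h^\beta .
\end{equation}
Take a point at which $S_i$ is attained, and replace its $i$-th coordinate by $x_i$. The resulting point $\by$ satisfies $f(\by)\le\vartheta S_i$ and $\max_{|t|\le h}f(\by+t\be_i)=S_i$. By \eqref{eq.half} and \eqref{eq.Si}, there are $-h\le t_-<0<t_+\le h$ with
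\[
f(\by+t_\pm\be_i)\ge S_i/c_2-h^\beta\ge11\vartheta S_i .
\]
Now shift these three points by a vector $\bz$ with $z_i=0$, $\|\bz\|_\infty\le h/c_*$ and $\by+\bz\in W$. By \eqref{eq.lip} and \eqref{eq.Si}, each of the three values changes by at most $\theta S_d/2+c_2h^\beta\le\vartheta S_i$. The shifted segment is therefore a dip. Consequently, the lines in direction $\be_i$ that contain a dip inside $I^*$ include a set of $(d-1)$-dimensional measure $(h/c_*)^{d-1}$. For $d=1$ there is a single line, and its measure is one.

\emph{Step 3: a line contains few dips.} Let $g$ be the restriction of $f$ to a line in a coordinate direction. Suppose that an interval $E$ of length $|E|$ contains $\nu$ disjoint dips. Then $g'$ has $\nu$ distinct zeros in $E$. By Rolle's theorem, each of $g',\dots,g^{(\nu)}$ vanishes somewhere in $E$. Hence $|g^{(\nu)}|\le Q|E|^{\beta-\nu}$ on $E$, and repeated integration gives $\max_Eg-\min_Eg\le Q|E|^\beta$. Since also $\max_Eg>2\min_Eg$, we obtain $g\le2Q|E|^\beta$ on $E$.

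Suppose now that the line contains $m$ disjoint closed intervals of length $3h$, each containing a dip. Group them into consecutive blocks of $\nu$, leaving out fewer than $\nu$ intervals. The convex hulls $E$ of the blocks are disjoint and have length at least $3h$. Those with $H/2<|E|\le H$ lie in $\{g\le c_*H^\beta\}$. With $|\cdot|$ denoting one-dimensional Lebesgue measure, it follows that
\begin{equation}\label{eq.line}
m\le\nu+2\nu\sum_{H\in\mH,\,H\ge h}\frac{|\{g\le c_*H^\beta\}|}H .
\end{equation}

\emph{Step 4: integration.} Divide the remaining cubes into at most $d4^d$ families, according to the index $i$ from Step 2 and the residue of $\bz_I/h$ modulo $4$. Within a family the cubes $I^*$ are disjoint. For a line in direction $\be_i$, let $m$ be the number of cubes $I$ of the family for which the line contains a dip inside $I^*$. By Step 2, the integral of $m$ over all these lines is at least $(h/c_*)^{d-1}$ times the size of the family. Integrating \eqref{eq.line} by Fubini's theorem proves the lemma.
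\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rates}]
In both settings $\beta/(\beta+d)\le r\le2\beta/(2\beta+d)$. Since $\tau\le1$, this gives $n\psi_n(r)\ge Kn^{1-r}\gtrsim K\log^2(n)$. Put $h_\tau:=\tau^{1/\beta}$, so that $n\psi_n(r)=Kh_\tau^{-d}\bar n^{1-r}$. By Theorem \ref{thm.main}, it suffices to show for each $f=p_k^0$ that
\begin{equation}\label{eq.goal}
N(f)\lesssim\xi_n\,h_\tau^{-d}\,\bar n^{1-r}.
\end{equation}
We may assume that $\bar n\ge1$. Otherwise the right hand side is at least $n^{d/(\beta+d)}$, and \eqref{eq.goal} follows from part (a) with $\alpha=0$ and $\tau=1$.

There are at most $2h_\tau^{-d}$ dyadic cubes of side $h\ge h_\tau$. It therefore remains to consider the scales with $u:=h/h_\tau<1$ and $h^\beta>1/n$. Sums over $u$ refer to these $O(\log n)$ scales. For fixed $a,b>0$, summing two geometric series gives
\begin{equation}\label{eq.geom}
\sum_u\min\{u^{-a},\bar nu^b\}\lesssim\bar n^{a/(a+b)}.
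\end{equation}

(a) For $t>0$, the small value bound yields
\begin{equation}\label{eq.inv}
\int\frac{d\PX}{f+t}=\int_0^\infty\frac{\PX(f\le v)}{(v+t)^2}\,dv\le\begin{cases}(1-\alpha)^{-1}t^{-1}(t/\tau)^\alpha,&\alpha<1,\\ \tau^{-1}\big(1+\log(1+\tau/t)\big),&\alpha=1.\end{cases}
\end{equation}
Sum \eqref{eq.active} over the active cubes of $\mI_h$ and use \eqref{eq.inv} with $t=h^\beta$. For $\alpha<1$ this gives
\begin{equation}\label{eq.markov}
N_h(f)\lesssim nh^\beta u^{\alpha\beta}=h_\tau^{-d}\,\bar nu^{(1+\alpha)\beta}.
\end{equation}
For $\alpha=1$ the same holds with an additional factor $\log(n)$. Also $N_h(f)\le h^{-d}=h_\tau^{-d}u^{-d}$. Now \eqref{eq.geom} with $a=d$ and $b=(1+\alpha)\beta$ proves \eqref{eq.goal}.

(b) Condition \eqref{eq.svb} remains true if $\alpha$ is decreased. If $\alpha=1$, we replace it by a value in $(\alpha_*,1)\setminus\{1/\beta\}$, which does not change $r_1$. So let $\alpha<1$, and put $\gamma:=1\wedge\alpha\beta$.

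Consider first the active cubes of $\mI_h$ that are not steep, and let $t:=nh^{2\beta+d}=\tau\bar nu^{2\beta+d}$. Since $\Leb\le\PX/\kappa$, at most $\kappa^{-1}h^{-d}(t/\tau)^\alpha$ of them have $\sup_If\le t$. On the others $f\ge\theta t$. By \eqref{eq.active} and \eqref{eq.inv}, their number is at most
\[
2nh^{2\beta}\int\frac{d\PX}{f+\theta t}\lesssim h^{-d}(t/\tau)^\alpha .
\]
Together with \eqref{eq.markov}, the number of active cubes of $\mI_h$ that are not steep is
\[
\lesssim h_\tau^{-d}\min\big\{u^{-d},\ \bar n^\alpha u^{\alpha(2\beta+d)-d},\ \bar nu^{(1+\alpha)\beta}\big\}.
\]
Use the first term for $u\ge\bar n^{-1/(2\beta+d)}$, the third for $u\le\bar n^{-1/(\beta+d)}$, and the second in between. Each of the three sums is geometric and is bounded by a multiple of the values at these two thresholds. The only exception is the middle sum for $\alpha=d/(2\beta+d)$, which has $O(\log n)$ equal terms. The total is
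\[
\lesssim\xi_nh_\tau^{-d}\Big(\bar n^{\frac d{2\beta+d}}+\bar n^{1-\frac{(1+\alpha)\beta}{\beta+d}}\Big)\lesssim\xi_nh_\tau^{-d}\,\bar n^{1-r_1},
\]
where the last step uses $\gamma\le\alpha\beta$.

For the steep cubes we use Lemma \ref{lem.steep} and $\Leb(f\le c_*H^\beta)\lesssim1\wedge(H/h_\tau)^{\alpha\beta}$. The number of steep cubes in $\mI_h$ is
\[
\lesssim h^{1-d}h_\tau^{-1}\Big(1+\sum_{H\in\mH,\,h\le H<h_\tau}(H/h_\tau)^{\alpha\beta-1}\Big)\lesssim\xi_nh^{1-d}h_\tau^{-1}u^{\gamma-1}=\xi_nh_\tau^{-d}u^{\gamma-d}.
\]
Combine this with \eqref{eq.markov}, and apply \eqref{eq.geom} with $a=(d-\gamma)\vee(d/2)$ and $b=(1+\alpha)\beta$. For both possible values of $a$ we have $a/(a+b)\le1-r_1$. So the number of steep active cubes also satisfies the bound in \eqref{eq.goal}.
\end{proof}

\subsection{Lower bound related results}

\begin{proof}[Proof of Theorem \ref{thm.local}]
We use Assouad's method; see \cite[Chapter 2]{Tsybakov}. Fix a smooth function $\eta:\mathbb R^d\to[0,1]$ that equals one on $[0,1]^d$ and has compact support in $(-1/2,3/2)^d$. Put $\eta_I:=\eta((\cdot-\bz_I)/h)$. Cubes with the same residue of $\bz_I/h$ modulo $2$ give functions $\eta_I$ with disjoint supports. Every class belongs to a pair in one of the two matchings $\{\{1,2\},\{3,4\},\dots\}$ and $\{\{K-1,K\}\}$. Choosing the best residue and the best matching, we find a set $\mathcal J$ of at least $2^{-d-2}D_{n,h}(\bp)$ triples $\iota=(k,k',I)$ with $k\ne k'$, such that $I\in\mI_h$ is active for $p_k$ and the sets $E_\iota:=\{k,k'\}\times\operatorname{supp}\eta_I$ are disjoint.

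Let $\varepsilon:=h^\beta\le1/K$ and $0<\rho\le1/4$. For amplitudes $a_\iota\in[0,\rho\varepsilon]$ and $\omega\in\{0,1\}^{\mathcal J}$, define
\[
\bq^\omega:=(1-2\rho K\varepsilon)\bp+2\rho\varepsilon(1,\dots,1)^\top+\sum_{\iota=(k,k',I)\in\mathcal J}\omega_\iota a_\iota\eta_I(\be_k-\be_{k'}).
\]
The components sum to one, and
\[
q_k^\omega\ge(1-2\rho K\varepsilon)p_k+2\rho K\varepsilon\cdot\frac1{2K}\ge\frac{p_k}2\vee\Big(p_k\wedge\frac1{2K}\Big).
\]
Also $\|\bq^\omega-\bp\|_\infty\le3\rho$. In each component the bumps have disjoint supports, so the derivatives of their sum of order $j\le\nu+1$ are $\lesssim\rho h^{\beta-j}$. Distinguishing distances below and above $h$, we see that this sum has H\"older norm $\lesssim\rho$. Thus $\bq^\omega\in\mU_\delta(\bp)$ for a sufficiently small $\rho=\rho(\beta,d,\delta)$.

Let $\|\cdot\|_\iota$ be the $L^2$-norm on $E_\iota$ with respect to the product of counting measure and $\PX$. If $\omega$ and $\omega'$ differ only at $\iota$, then $\bq^\omega=\bq^{\omega'}$ outside $E_\iota$, and $\chi_\iota:=\|\sqrt{\bq^\omega}-\sqrt{\bq^{\omega'}}\|_\iota^2$ is a continuous function of $a_\iota$ alone. It vanishes for $a_\iota=0$. For $a_\iota=\rho\varepsilon$, since $I$ is active,
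\[
\chi_\iota\ge\int_I\frac{\rho^2\varepsilon^2}{4(p_k+3\rho\varepsilon)}\,d\PX>\frac{\rho^2}{4n}=:\chi .
\]
Choose $a_\iota$ such that $\chi_\iota=\chi$. The squared Hellinger distance is subadditive over products, so the laws of the sample under $\omega$ and $\omega'$ have total variation distance at most $\sqrt{n\chi}\le1/2$. For any estimator, the triangle inequality gives $\|\sqrt{\hp}-\sqrt{\bq^\omega}\|_\iota^2+\|\sqrt{\hp}-\sqrt{\bq^{\omega'}}\|_\iota^2\ge\chi/2$. Therefore
\[
\E_\omega\|\sqrt{\hp}-\sqrt{\bq^\omega}\|_\iota^2+\E_{\omega'}\|\sqrt{\hp}-\sqrt{\bq^{\omega'}}\|_\iota^2\ge\chi/4 .
\]
Averaging over $\omega$ and summing over $\iota$ yields $\max_\omega\RH(\bq^\omega,\hp)\ge\#\mathcal J\cdot\chi/8$. This is the first assertion.

The scales with $Kh^\beta>1$ contribute at most $2K^{1+d/\beta}$ to $D_n(\bp)$, and only $O(\log n)$ other scales contribute. This gives the second assertion. Finally, passing from a cube to its parent multiplies the integral in \eqref{eq.active} by at least $2^\beta$. If $I$ is active for $q_k\ge p_k/2$, then its ancestor $\lceil1/\beta\rceil$ generations up is therefore active for $p_k$. Only a bounded number of cubes have no such ancestor, so $N(q_k)\lesssim N(p_k)+1$.
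\end{proof}

If $\tau\le1/(2K)$ and $\bq\in\mU_\delta(\bp)$, then $\{q_k\le t\}\subset\{p_k\le t\}$ for all $t<\tau$. As \eqref{eq.svb} is void for $t\ge\tau$,
\begin{equation}\label{eq.incl}
\mU_\delta(\bp)\subset\mG_\alpha(\beta,Q+\delta,\tau)\qquad\text{for all }\bp\in\mG_\alpha(\beta,Q,\tau).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor.design}]
By Theorem \ref{thm.local} and \eqref{eq.incl}, the supremum $D^*$ of $D_n$ over $\mG_\alpha(\beta,Q,\tau)$ satisfies $D^*\lesssim n\log(n)\mR_n(Q+\delta)+K^{1+d/\beta}$. Apply Theorem \ref{thm.main} with $D=D^*+K\log^2(n)$, $L\asymp\log(n)$ and $s\asymp D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Let $\delta:=1\wedge((Q-1)/2)$ and $c_0\le1/2$. Call $f$ \emph{admissible} if $0\le f\le2\tau$, $\|f\|_{C^\beta}\le\delta$ and \eqref{eq.svb} holds. For such $f$ set $p_{2j-1}=f$ and $p_{2j}=2/K-f$ for $j\le K/2$, and set $p_K=1/K$ if $K$ is odd. Then $\bp\in\mG_\alpha(\beta,Q-\delta,\tau)$. As before, let $h_\tau=\tau^{1/\beta}$ and $u=h/h_\tau$. Theorem \ref{thm.local} and \eqref{eq.incl} give
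\begin{equation}\label{eq.reduce}
\mR_n(Q)\gtrsim KN_h(f)/n\qquad\text{whenever }u\le1.
\end{equation}
In particular, $N_h(f)\gtrsim h_\tau^{-d}\bar n^{1-r}$ implies $\mR_n(Q)\gtrsim\psi_n(r)$. For $a>0$, let $h(a)$ be the smallest $h\in\mH$ with $\bar nu^a\ge4$. For the three values of $a$ used below and small $c_0$, it exists and satisfies $u\asymp\bar n^{-1/a}$ and $u\le1/2$.

(a) Take $h=h((1+\alpha)\beta+d)$. Let the design put mass $u^{\alpha\beta}$ uniformly on $\{x_1\le1/2\}$, and the remaining mass uniformly on $\{x_1\ge3/4\}$. Let $f=h^\beta+\tau\zeta(x_1)$, where $\zeta:[0,1]\to[0,1]$ is a fixed smooth function that is zero on $[0,1/2]$ and one on $[3/4,1]$. Then $\PX(f\le t)$ is zero for $t<h^\beta$ and equals $(h^\beta/\tau)^\alpha$ for $h^\beta\le t\le\tau$. So $f$ is admissible for small $c_0$. For the $h^{-d}/2$ cubes in $\{x_1<1/2\}$, the integral in \eqref{eq.active} equals $u^{\alpha\beta}h^{\beta+d}=\bar nu^{(1+\alpha)\beta+d}/n>1/n$. Hence $N_h(f)\gtrsim h_\tau^{-d}\bar n^{1-r_0}$.

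(b) First take $f=2\tau$ and $h=h(2\beta+d)$. For every cube, the integral in \eqref{eq.active} is at least $\bar nu^{2\beta+d}/(3n)>1/n$. Thus $N_h(f)=h^{-d}\asymp h_\tau^{-d}\bar n^{d/(2\beta+d)}$, which settles the case $\alpha\ge\alpha_*$.

Now let $\alpha<\alpha_*$ and $\alpha\beta\le1$, and take $h=h(\beta+d)$. Every cube on which $f\le h^\beta$ is then active. For $\alpha=0$ choose $f=0$. For $\alpha>0$ choose
\[
f(\bx)=\tau\,|\sin(\pi x_1/H)|^{1/\alpha},
\]
where $H\in\mH$ satisfies $c_3h_\tau\le H<2c_3h_\tau$ for a large constant $c_3\ge\pi$. Such an $H$ exists for small $c_0$. Since $1/\alpha\ge\beta$, we have $\|f\|_{C^\beta}\lesssim\tau H^{-\beta}\le c_3^{-\beta}$. Moreover, $\Leb(|\sin(\pi x_1/H)|\le v)=\frac2\pi\arcsin v\le v$ for $v\in[0,1]$. So $f$ is admissible. We have $f\le h^\beta$ on the $1/H$ slabs $\{jH\le x_1\le jH+Hu^{\alpha\beta}/\pi\}$, and their width is at least $h_\tau u=h$. In both cases,
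\[
N_h(f)\ge u^{\alpha\beta}h^{-d}/(2\pi)\asymp h_\tau^{-d}\,\bar n^{(d-\alpha\beta)/(\beta+d)}=h_\tau^{-d}\,\bar n^{1-r_1}.
\]

(c) Here constants may depend on $K$ and $\tau$. Let the coordinates of $\bX$ be independent. The first has distribution function $\kappa v+(1-\kappa)v^\alpha\le v^\alpha$, and the others are uniform. Then $\PX\ge\kappa\Leb$, and $f=\tau x_1$ is admissible. If $1/\alpha$ is an integer, we can instead take the uniform design and $f=\tau x_1^{1/\alpha}$. Since $\beta\geq\alpha\beta>1$, in both cases $\{f\le h^\beta\}\subset\{x_1<h\}$ for small $h$. For each of the $h^{1-d}$ cubes that touch the face $\{x_1=0\}$, the integral in \eqref{eq.active} is then $\gtrsim h^{(1+\alpha)\beta+d-1}$. All these cubes are active for a suitable $h\asymp n^{-1/((1+\alpha)\beta+d-1)}$. Now \eqref{eq.reduce} gives $\mR_n(Q)\gtrsim h^{1-d}/n\asymp n^{-r_1}$ for large $n$.
\end{proof}

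\subsection{Oracle inequality related results}

\begin{proof}[Proof of Theorem \ref{thm.oracle}]
Fix $\bq\in\mF$. Let $U:=q_k(\bX)/p_k^0(\bX)$ on the event $\{\bY=\be_k\}$, and put
\[
Z_\bq:=B\wedge(-\log U),\qquad\Gamma:=Z_\bq+U-1,\qquad\lambda:=1/(2B).
\]
Since $\E U\le1$, we have $\E\Gamma\le\E Z_\bq=R_B(\bp_0,\bq)$. Let $\varphi(z):=e^{-z}-1+z$, and note that $\Gamma=\varphi(Z_\bq)$ if $Z_\bq<B$. We claim that
\begin{equation}\label{eq.phi}
\varphi(\lambda Z_\bq)\le\lambda\Gamma/2 .
\end{equation}
For $Z_\bq\le0$, the power series of $\varphi$ gives $\varphi(\lambda Z_\bq)\le\lambda^2\Gamma$, which suffices. For $Z_\bq>0$ we have $\varphi(\lambda Z_\bq)\le\lambda^2Z_\bq^2/2$, so it is enough to show $Z_\bq^2\le2B\Gamma$. If $Z_\bq=B$, this follows from $\Gamma\ge B-1\ge B/2$. If $0<Z_\bq<B$, it follows from $\varphi(z)\ge z^2/(2+z)$ for $z\geq0$. The latter is equivalent to $(2+z)e^{-z}+z-2\ge0$, and this function is increasing and vanishes at zero.

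By \eqref{eq.phi}, $\E e^{-\lambda Z_\bq}\le1-\lambda R_B(\bp_0,\bq)/2\le e^{-\lambda R_B(\bp_0,\bq)/2}$. Let $\overline Z_\bq$ be the average of $Z_\bq$ over the sample. For finitely many $\bq_j\in\mF$ and weights $w_j>0$ with $\sum_jw_j\le1$, independence gives
\[
\E\sum_jw_j\exp\Big(n\lambda\big(R_B(\bp_0,\bq_j)/2-\overline Z_{\bq_j}\big)\Big)\le1 .
\]
Let $\widehat\jmath$ be a data-dependent index with $\|\log\hp-\log\bq_{\widehat\jmath}\|_\infty\le\epsilon$. Keep only the term $j=\widehat\jmath$ and apply Jensen's inequality. Since $|Z_{\hp}-Z_{\bq_{\widehat\jmath}}|\le\epsilon$ and $\overline Z_{\hp}\le\ell(\hp)-\ell(\bp_0)$, we obtain
\begin{equation}\label{eq.weighted}
R_B(\bp_0,\hp)\le2\,\E\Big[\ell(\hp)-\ell(\bp_0)+\frac{2B}n\log\frac1{w_{\widehat\jmath}}\Big]+3\epsilon .
\end{equation}
Take uniform weights on a minimal cover. The theorem follows because $\E[\ell(\hp)-\ell(\bp_0)]\le\Delta_n(\bp_0,\hp)+R_\infty(\bp_0,\bp)$ for every $\bp\in\mF$.
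\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.adapt}]
Let $s_0:=\lceil A(D_n(\bp_0)+K\log^2(n)+L)\rceil$. If $s_0>n$, use $R_B\le B$. Otherwise $K\le n$. For each $1\le s\le n$, take a minimal $1/n$-cover of $\log\mF_\bPhi(L,\bfm,s)$ and spread the weight $1/n$ uniformly over it. Choose $\widehat\jmath$ in the cover with $s=s(\hp)$. By \eqref{eq.entropy}, the term $(2B/n)\log(1/w_{\widehat\jmath})$ in \eqref{eq.weighted} is at most the penalty of $\hp$. Comparing $\hp$ with the network $\bq\in\mF_\bPhi(L,\bfm,s_0)$ of Theorem \ref{thm.approx} gives
\[
R_B(\bp_0,\hp)\le2R_\infty(\bp_0,\bq)+\big(4A_0Bs_0L\log(n)+3\big)/n .\qedhere
\]
\end{proof}

\appendix
\section*{Appendix}
\section{Basic network operations}\label{app.basic}

By an \emph{unrestricted network} of depth $L$ we mean a composition $\mathcal A_L\circ\sigma\circ\mathcal A_{L-1}\circ\dots\circ\sigma\circ\mathcal A_0$ with arbitrary affine maps $\mathcal A_j$. Let $S_j$ be the maximum of one and the absolute values of the parameters of $\mathcal A_j$. We call $S:=S_0\cdots S_L$ the \emph{magnitude} of the network.

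\begin{lemma}\label{lem.scale}
Consider an unrestricted network with $K$ nonnegative outputs, depth $L$, width at most $m$, sparsity $s$ and magnitude $S$. The same function is computed by a network with parameters in $[-1,1]$, no output shift, depth at most $L+2+\log_2S$, width at most $m\vee2K$, and sparsity at most $2s+4K(2+\log_2S)$.
\end{lemma}

\begin{proof}
Divide the weights of $\mathcal A_j$ by $S_j$ and its shifts by $S_0\cdots S_j$. Since $\sigma$ is positively homogeneous, this divides the outputs by $S$. Turn each output into two identical ReLU units. Then append $J:=\lceil\log_2S\rceil$ layers that act on each pair by the $2\times2$ matrix of ones, and so double its value. Finally, read off one unit of each pair with weight $S2^{-J}\le1$.
\end{proof}

\begin{lemma}[{\cite[Lemma A.3]{SH}}]\label{lem.mult}
For integers $J\ge1$ and $j\ge2$, there is a ReLU network with $(J+5)\lceil\log_2j\rceil$ hidden layers of width $6j$ and parameters in $[-1,1]$ that maps $[0,1]^j$ to $[0,1]$ and approximates $x_1\cdots x_j$ with uniform error at most $3^j2^{-J}$.
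\end{lemma}

\section{A small network approximating the logarithm}

The logarithm network of \cite[Theorem 4.1]{BSH} has size polynomial in the inverse accuracy. As $D_n(\bp_0)$ can be small, we need polylogarithmic size at logarithmic depth. We halve the range of a logarithmic ratio repeatedly by folding, and then undo the folds. The folding is a hyperbolic analogue of the rotations and reflections used in \cite{BTN} to approximate the Euclidean norm.

\begin{lemma}\label{lem.log}
For $\Lambda>1$ and every integer $J\ge1$, there is an unrestricted network $G$ with depth $2J$, width $O(J)$, sparsity $O(J^2)$ and magnitude at most $\Lambda^2$, such that
\[
G(y)\ge0\quad\text{and}\quad|G(y)-\log y|\le2^{-J}\log\Lambda\qquad\text{for all }y\in[1,\Lambda].
\]
\end{lemma}

\begin{proof}
Let $\Lambda_j:=\Lambda^{2^{-j}}$ and $(a_0,b_0):=(1,y)$. For $j=1,\dots,J$, define
\[
z_j:=b_{j-1}-\Lambda_ja_{j-1},\qquad a_j:=b_{j-1}-\sigma(z_j),\qquad b_j:=b_{j-1}+\sigma(-z_j).
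\]
Then $a_j$ and $b_j$ are the minimum and the maximum of $\Lambda_ja_{j-1}$ and $b_{j-1}$. Since $\Lambda_{j-1}=\Lambda_j^2$, induction gives $1\le a_j\le b_j\le\Lambda_ja_j$. The numbers $\Theta_j:=\log(b_j/a_j)$ satisfy $\Theta_0=\log y$,
\[
\Theta_{j-1}=\log\Lambda_j+\operatorname{sign}(z_j)\Theta_j,\qquad\text{and}\qquad 0\le\Theta_j\le b_j-a_j=|z_j| .
\]
For $t\ge0$, let $\clip(z,t):=\operatorname{sign}(z)(|z|\wedge t)=\sigma(z+t)-\sigma(z-t)-\sigma(t)$. The last display shows that $\Theta_{j-1}=\log\Lambda_j+\clip(z_j,\Theta_j)$. Define
\[
G_J:=0,\qquad G_{j-1}:=\log\Lambda_j+\clip(z_j,G_j),\qquad G(y):=G_0 .
\]
Backward induction gives $0\le G_j\le\log\Lambda_j$. As $\clip$ is $1$-Lipschitz in $t$, we obtain $|G_0-\Theta_0|\le|G_J-\Theta_J|\le\log\Lambda_J=2^{-J}\log\Lambda$.

For $j\le J$, the $j$-th hidden layer contains $\sigma(b_{j-1})$ and $\sigma(\pm z_j)$, and its parameters are bounded by $\Lambda_j$. The next $J$ layers contain $\sigma(z_j\pm G_j)$ and $\sigma(G_j)$ for $j=J,\dots,1$. Their weights and those of the output lie in $[-1,1]$, and each number $\log\Lambda_j\le\Lambda_j$ occurs as a shift in only one of these affine maps. The values $\sigma(\pm z_j)$ are copied from layer to layer until they are used. This takes width $O(J)$ and $O(J^2)$ parameters. The magnitude is at most $\prod_{j=1}^J\Lambda_j^2\le\Lambda^2$.
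\end{proof}

\end{document}
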